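\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\C}{\mathcal{C}}
\newcommand{\Prob}{\mathcal{P}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\Sat}{\mathit{Sat}}
\newcommand{\Tag}{\operatorname{tag}}
\newcommand{\PR}{\mathrm{Pr}}
\newcommand{\until}[1]{\mathrel{U_{#1}}}
\renewcommand{\phi}{\varphi}

\title{Exact CSL Model Checking of Infinite-State Markov Chains\\ Using Stratification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Model checking continuous stochastic logic (CSL) has been known to be decidable for finite continuous-time Markov chains since 1996. For infinite chains, even for quasi-birth--death processes (QBDs), the available algorithms approximate, and they cannot recognize that a probability equals its bound. In this paper we give decision procedures.

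We stratify the chain with respect to the path formula, following Zhang, Jansen, Nielson and Hermanns. For a pushdown chain, the resulting product of transient analyses turns out to be a value of an effectively given $E$-function. Consequently, the probability of any CSL path formula, with multiple until and arbitrary time intervals, can be compared exactly with a rational number.

We further prove that a time-bounded until probability of a pushdown chain is always $0$, $1$ or transcendental, so that uniformization alone decides it. For QBDs we obtain decidability for arbitrarily nested formulas, provided the inner operators use intervals of the form $[0,b]$ or $[0,b)$ with $b$ finite. All results are unconditional.
\end{abstract}

\section{Introduction}

Continuous stochastic logic (CSL) is the standard language for timed properties of continuous-time Markov chains (CTMCs). Its central construct $\Prob_{\trianglelefteq p}(\phi)$ compares the probability $\PR_s(\phi)$ of a path formula with a rational bound $p$. Numerical methods enclose $\PR_s(\phi)$ in arbitrarily small intervals~\cite{BHHK}, which settles the comparison unless $\PR_s(\phi)=p$. Aziz, Sanwal, Singhal and Brayton~\cite{ASSB} showed how to detect such a tie in a finite CTMC. There the probability is a finite sum of terms $\eta e^{\delta}$ with algebraic $\eta$ and $\delta$, and the Lindemann--Weierstrass theorem applies.

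Many models in performance evaluation are infinite. A queue with an unbounded buffer gives a \emph{quasi-birth--death process} (QBD). A recursive program with exponential delays, or a last-in first-out queue with several job classes, gives a \emph{pushdown CTMC}. CSL algorithms for infinite chains were developed by Remke, Haverkort and Cloth~\cite{RHC} and by Hahn, Hermanns, Wachter and Zhang~\cite{HHWZ}. They reach a verdict when a numerical enclosure excludes the bound. To our knowledge, decidability has remained open, already for one time-bounded reachability property of a QBD.

There are two obstacles. First, the probabilities are no longer finite exponential sums: Bessel functions appear already for the M/M/1 queue. Second, a nested formula such as
\[
\Prob_{<0.01}\bigl(\Diamond_{[0,10]}\,\Prob_{<0.5}(\Diamond_{[0,1]}\,\mathit{empty})\bigr)
\]
depends on the truth value of the inner operator in infinitely many states. The inner probabilities could converge to the bound while oscillating around it.

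In this paper we overcome both obstacles and prove the following.
\begin{enumerate}
\item For pushdown CTMCs, $\PR_s(\phi)\trianglelefteq p$ is decidable for every multiple until formula $\phi$ over regular sets of states, with arbitrary CSL intervals (Thm.~\ref{thm:single}).
\item In a pushdown CTMC, the probability of $\Phi\until{[0,b]}\Psi$ with $b$ finite is $0$, $1$ or transcendental (Thm.~\ref{thm:trans}). Hence it never ties with a rational bound $0<p<1$.
\item For QBDs, model checking is decidable for CSL formulas of any nesting depth whose inner operators only impose finite deadlines (Thm.~\ref{thm:nested}).
\end{enumerate}

Our starting point is \emph{stratification}, which Zhang, Jansen, Nielson and Hermanns~\cite{ZJNH} introduced for approximating multiple until probabilities in finite CTMCs. The chain is extended by the least phase of the formula that the path can still be in. This removes the existential quantification over switching times and turns $\PR_s(\phi)$ into a product of transient analyses. We exploit that the extension lives entirely in the finite control. The whole product is therefore described by one weighted pushdown system, and the generating function of that system is algebraic. This leads to Siegel's $E$-functions, whose arithmetic theory takes over the role of the Lindemann--Weierstrass theorem.

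\paragraph{Overview of the article.}
Section~\ref{sec:prelim} fixes the models and the logic and states the results we quote. Section~\ref{sec:product} builds the stratified product. In Section~\ref{sec:char} we show that $\PR_s(\phi)$ is a value of an $E$-function, and in Section~\ref{sec:trans} we prove the transcendence theorem. The decision procedures follow in Section~\ref{sec:mc}. Section~\ref{sec:related} reviews related work, and Section~\ref{sec:concl} concludes.

\section{Preliminaries}\label{sec:prelim}

\subsection{Markov Chains}

\begin{defi}
A \emph{pushdown CTMC} $\C$ is given by a finite set $Q$ of control states, a finite stack alphabet $\Gamma$ with a bottom symbol $Z$, and finitely many rules $qX\to q'w$ with positive rational rates. Here $q,q'\in Q$, $X\in\Gamma$, $w\in\Gamma^*$ and $|w|\le2$. If $X=Z$, then $w$ ends in $Z$ and contains no other $Z$. If $X\ne Z$, then $w$ contains no $Z$.

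The set $S$ of states consists of all $qv$ with $q\in Q$ and $v\in(\Gamma\setminus\{Z\})^*Z$. A rule $qX\to q'w$ induces a transition of the same rate from each state $qXv$ to $q'wv$. A set of states is \emph{regular} if it is accepted by a finite automaton that reads the stack from the bottom upwards and then the control state. Every atomic proposition is given by a regular set.
\end{defi}

Finite CTMCs are the case $\Gamma=\{Z\}$. A \emph{QBD} is a pushdown CTMC with $\Gamma=\{X,Z\}$. We write $(q,n)$ for its state $qX^nZ$ and call $n$ the \emph{level}. In a QBD, a set is regular iff it is ultimately periodic: for some $\ell,r\ge1$, membership of $(q,n)$ with $n\ge\ell$ depends only on $q$ and $n\bmod r$.

Paths are right-continuous functions $\sigma:\mathbb{R}_{\ge0}\to S$, and $\PR_s$ is the usual measure on the paths starting in $s$. The exit rates are bounded by a rational $\lambda>0$, so almost every path has finitely many jumps in bounded time. If $\bQ$ is the generator, then $\bP=\mathbf{I}+\bQ/\lambda$ is the transition matrix of a discrete-time pushdown chain, and \emph{uniformization} gives
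\begin{equation}\label{eq:unif}
e^{\bQ t}=e^{-\lambda t}\sum_{n\ge0}\frac{(\lambda t)^n}{n!}\,\bP^n .
\end{equation}

Given finitely many regular sets, a standard construction~\cite{EKS} makes membership in them depend on the control state only. Take one deterministic automaton for all the sets. Annotate each stack symbol with the automaton state reached on the part of the stack below it, and annotate the control state with the automaton state reached on the whole stack. Every rule can update these annotations, and the correctly annotated states form a copy of $\C$.

\subsection{Continuous Stochastic Logic}

We use CSL as in~\cite{ASSB,ZJNH}:
\[
\Phi::=a\mid\neg\Phi\mid\Phi\wedge\Phi\mid\Prob_{\trianglelefteq p}(\phi),
\qquad
\phi::=\Phi_1\until{I_1}\Phi_2\until{I_2}\cdots\until{I_{k-1}}\Phi_k .
\]
Here $k\ge2$, $\mathord{\trianglelefteq}\in\{<,\le,\ge,>\}$ and $p\in\mathbb{Q}\cap[0,1]$. Each $I_i\subseteq\mathbb{R}_{\ge0}$ is a nonempty left-closed interval whose endpoints are rational or $\infty$. We abbreviate $\mathit{true}\until{I}\Phi$ by $\Diamond_I\Phi$.

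A path $\sigma$ satisfies $\phi$ if it has a \emph{witness}. This is a sequence $0=t_0\le t_1\le\dots\le t_{k-1}$ such that $\sigma(t_{k-1})\models\Phi_k$ and, for $1\le i<k$, we have $t_i\in I_i$ and $\Phi_i$ holds throughout $[t_{i-1},t_i)$. A state $s$ satisfies $\Prob_{\trianglelefteq p}(\phi)$ iff $\PR_s(\phi)\trianglelefteq p$. The set of states satisfying $\Phi$ is denoted by $\Sat(\Phi)$.

Intersecting each $I_i$ with all $[0,\sup I_h]$, $h>i$, does not change the witnesses. If an interval becomes empty, the probability is $0$. We therefore assume
\begin{equation}\label{eq:sup}
\sup I_1\le\dots\le\sup I_{k-1}.
\end{equation}

\begin{defi}
We call $\phi$ a \emph{deadline formula} if each $I_i$ is $[0,b_i]$ or $[0,b_i)$ with $0<b_i<\infty$. It has a \emph{single deadline} if moreover all $b_i$ are equal. For any $\phi$ and real $x>0$, the formula $\phi^x$ arises from $\phi$ by multiplying the endpoints of $I_1,\dots,I_{k-1}$ by $x$.
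\end{defi}

In particular, the usual time-bounded until $\Phi\until{[0,b]}\Psi$ has a single deadline.

\subsection{$E$-Functions}

\begin{defi}
A power series $\sum_{n}a_nx^n/n!$ with algebraic $a_n$ is an \emph{$E$-function} if
\begin{enumerate}
\item[(i)] it satisfies a nonzero linear differential equation with coefficients in $\overline{\mathbb{Q}}[x]$,
\item[(ii)] for some $C$, all conjugates of $a_n$ have absolute value at most $C^{n+1}$, and
\item[(iii)] for some $D$, there are positive integers $d_n\le D^{n+1}$ such that $d_na_0,\dots,d_na_n$ are algebraic integers.
\end{enumerate}
\end{defi}

$E$-functions are entire and form a ring, which contains $e^{\mu x}$ for algebraic $\mu$. A linear differential operator with rational function coefficients is \emph{Fuchsian} if all its singular points in $\mathbb{C}\cup\{\infty\}$ are regular. Equivalently, its solutions grow at most polynomially when such a point is approached within a sector. We use four published results.

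\begin{thm}\label{thm:quoted}\leavevmode
\begin{enumerate}
\item \emph{(Lipshitz~\cite{Lip}.)} Let $B$ be a power series in $x_1,\dots,x_r$ over a number field $\K$ that is algebraic over $\K(x_1,\dots,x_r)$. Then its diagonal $\sum_N([x_1^N\cdots x_r^N]B)\,x^N$ satisfies a nonzero linear differential equation over $\K[x]$. The proof is constructive: it yields such an equation, by linear algebra, from a polynomial equation for $B$.
\item \emph{(Adamczewski and Rivoal~\cite{AR}.)} There is an algorithm with the following behavior. Its input is an $E$-function $f$, given by a differential equation and enough Taylor coefficients to determine it. It decides whether $f$ is a polynomial. If not, it outputs the finite list of all algebraic $\xi$ for which $f(\xi)$ is algebraic, together with these values.
\item \emph{(Beukers~\cite[Prop.~4.1]{Beu}.)} If an $E$-function $f$ vanishes at an algebraic point $\xi\ne0$, then $f(x)/(x-\xi)$ is an $E$-function.
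\item \emph{(Andr\'e, Chudnovsky and Katz; see~\cite[Sect.~3]{And}.)} If $\sum_n a_nx^n/n!$ is an $E$-function, then $\sum_na_nx^n$ is annihilated by a nonzero Fuchsian operator.
\end{enumerate}
\end{thm}

\section{Stratified Product}\label{sec:product}

Until the end of Section~\ref{sec:trans}, we fix a pushdown CTMC $\C$, a state $s$, and a formula $\phi=\Phi_1\until{I_1}\cdots\until{I_{k-1}}\Phi_k$ such that all $\Sat(\Phi_i)$ are given as regular sets. As explained above, we may assume that these sets depend on the control state only.

This section adapts the product construction of~\cite{ZJNH}. We include a proof because we need it for infinite chains and for intervals of mixed types.

\subsection{The Least Phase}

Let $0=c_0<c_1<\dots<c_m$ be the list consisting of $0$ and the finite endpoints of the $I_i$. We call these numbers \emph{breakpoints}, and we put $c_{m+1}=\infty$. The indices $1,\dots,k$ are called \emph{phases}.

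For a time $t$, a phase $i<k$ and a state $s'$, let $N_t(i,s')$ be the set of all phases $i'\ge i$ such that
\[
s'\models\Phi_{i'},\qquad t\in I_h\ \text{ for all } i\le h<i',\qquad\text{and}\qquad t<\sup I_{i'}\ \text{ if } i'<k .
\]
These are the phases in which a path can continue if it arrives in $s'$ at time $t$, coming from phase $i$. Put $N_t(k,s')=\{k\}$, and extend $N_t$ to sets of phases by taking unions. The map $N_t$ is the same for all $t$ in an open segment $(c_{j-1},c_j)$.

The \emph{events} $0=u_0<u_1<\cdots$ of a path $\sigma$ are its jump times together with the breakpoints. Define
\[
H_{-1}=\{1\},\qquad H_n=N_{u_n}(H_{n-1},\sigma(u_n)).
\]

\begin{exa}
Let $\phi=\Phi_1\until{[0,1)}\Phi_2\until{[0,2]}\Phi_3$, and let $\sigma$ start in a state satisfying $\Phi_1\wedge\Phi_2\wedge\neg\Phi_3$. Then $H_0=\{1,2\}$. If the first jump occurs before time $1$ and leads to a state satisfying only $\Phi_1$, then $H_1=\{1\}$. If there is no jump up to time $1$, then $u_1=1$ and $H_1=\{2\}$. \qed
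\end{exa}

\begin{lem}\label{lem:least}\leavevmode
\begin{enumerate}
\item $\sigma\models\phi$ iff $k\in H_n$ for some $n$.
\item If $c_{j-1}\le u_n<c_j$, $H_n\neq\emptyset$ and $k\notin H_n$, then $H_n=N_{c_{j-1}}(\min H_n,\sigma(u_n))$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Take a witness and round each $t_i$ down to the nearest event. This keeps $t_i$ in $I_i$, because $I_i$ is left-closed and $\inf I_i$ is an event. Since $\sigma$ is constant between events, the result is again a witness. So it suffices to consider witnesses made of events.

We have $k\in H_n$ for some $n$ iff there is a sequence of phases $1=i_{-1}\le i_0\le\dots\le i_n=k$ with $i_{n-1}<k$ and $i_r\in N_{u_r}(i_{r-1},\sigma(u_r))$ for $0\le r\le n$. Such a sequence yields a witness by putting $t_h=u_r$ for $i_{r-1}\le h<i_r$. Conversely, let a witness of events with $t_{k-1}=u_n$ be given. For $r<n$, let $i_r$ be the phase $i$ with $t_{i-1}\le u_r<t_i$, and let $i_n=k$. This sequence has the required form.

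(2) Write $t=u_n$, $s'=\sigma(u_n)$ and $i=\min H_n$. As $i\in H_n$, we have $t<\sup I_i$. By~\eqref{eq:sup}, it follows that $c_{j-1}\le t<\sup I_h$ for all $h\ge i$. For these $h$, the conditions $t\in I_h$ and $c_{j-1}\in I_h$ therefore reduce to $\inf I_h\le t$ and $\inf I_h\le c_{j-1}$. The two are equivalent because $\inf I_h$ is a breakpoint. Hence $N_{c_{j-1}}(i,s')=N_t(i,s')$, and it remains to show $N_t(i,s')=H_n$.

There is $i_0\in H_{n-1}$ with $i\in N_t(i_0,s')$. The definition of $N_t$ then gives $N_t(i,s')\subseteq N_t(i_0,s')\subseteq H_n$. Conversely, let $i'\in H_n$ and $i\le h<i'$. A sequence of phases leading to $i'$ has passed $h$ at some event in $I_h$ that is not later than $t$. So $\inf I_h\le t$, and thus $t\in I_h$. This shows $i'\in N_t(i,s')$.
\end{proof}

\subsection{Product CTMC}

By Lemma~\ref{lem:least}, it is enough to remember the least phase. For a set $H$ of phases, let $\Tag H$ be $k$ if $k\in H$, be $\bot$ if $H=\emptyset$, and be $\min H$ otherwise.

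\begin{defi}[Stratified product]
For $1\le j\le m+1$, the CTMC $\C_j$ has the state space $S\times\{1,\dots,k,\bot\}$. States with tag $k$ or $\bot$ are absorbing. Let $i<k$ and $H=N_{c_{j-1}}(i,s')$. Each transition of $\C$ from $s'$ to $s''$ gives a transition of $\C_j$ with the same rate
\[
\text{from }(s',i)\text{ to }(s'',\Tag N_t(H,s'')),\qquad\text{where }t\in(c_{j-1},c_j)\text{ is arbitrary.}
\]
For $j\le m$, let $\bD_j$ be the $0/1$ matrix of the map that sends $(s',i)$ to $(s',\Tag N_{c_j}(H,s'))$ and fixes the absorbing states with tag $k$ or $\bot$. The initial state is $s_0=(s,\Tag N_0(1,s))$.
\end{defi}

A tag never decreases before absorption, so the product is stratified. Moreover, tags are updated on the basis of control states alone. Hence each $\C_j$ is a pushdown CTMC with exit rates at most $\lambda$, and each $\bD_j$ leaves the stack untouched.

\begin{thm}[Measure preservation]\label{thm:product}
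Let $\bQ_j$ be the generator of $\C_j$ and $\tau_j=c_j-c_{j-1}$. Let $\mathbf{h}$ be the column vector of the probabilities to reach tag $k$ in $\C_{m+1}$, and let $\mathbf{e}$ be the unit row vector of $s_0$. Then for all $x>0$,
\begin{equation}\label{eq:product}
\PR_s(\phi^x)=\mathbf{e}\;e^{\bQ_1\tau_1x}\,\bD_1\cdots e^{\bQ_m\tau_mx}\,\bD_m\;\mathbf{h}.
\end{equation}
\end{thm}

\begin{proof}
Scaling all endpoints changes neither the $\C_j$ nor the $\bD_j$, so we may take $x=1$. Almost no path jumps at a breakpoint. Given any other path, attach the tag $\Tag H_n$ to it during $[u_n,u_{n+1})$, and stop the path once the tag is $k$ or $\bot$. By Lemma~\ref{lem:least}(2), the tagged path follows the transitions of $\C_j$ during $(c_{j-1},c_j)$ and the map $\bD_j$ at time $c_j$. The rates are those of $\C$. By the Markov property at $c_1,\dots,c_m$, the right-hand side of~\eqref{eq:product} is the probability that tag $k$ is reached. By Lemma~\ref{lem:least}(1), this is $\PR_s(\phi)$.
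\end{proof}

\section{Characterizing the Probability $\PR_s(\phi)$}\label{sec:char}

The matrices in~\eqref{eq:product} are infinite, so they cannot be brought into Jordan form. We study the dependence on the time scale $x$ instead.

\begin{thm}\label{thm:efun}
The function $f(x)=\PR_s(\phi^x)$, $x>0$, extends to an $E$-function. A differential equation for $f$ and any number of its Taylor coefficients can be computed. If $m=1$ or $\C$ is finite, then the Laplace transform of $f$ is an algebraic function.
\end{thm}

The idea is to count the uniformized steps in each segment with a separate variable. Let $\bP_j=\mathbf{I}+\bQ_j/\lambda$, $\mu_j=\lambda\tau_j$ and $\mu=\mu_1+\dots+\mu_m$. For $\mathbf{n}\in\mathbb{N}^m$, put $|\mathbf{n}|=n_1+\dots+n_m$ and
\[
a(\mathbf{n})=\mathbf{e}\,\bP_1^{n_1}\bD_1\cdots\bP_m^{n_m}\bD_m\,\mathbf{h}\in[0,1],
\qquad
A(\mathbf{z})=\sum_{\mathbf{n}}a(\mathbf{n})\,z_1^{n_1}\cdots z_m^{n_m}.
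\]
Equations~\eqref{eq:unif} and~\eqref{eq:product} give
\begin{equation}\label{eq:f}
f(x)=e^{-\mu x}\sum_{\mathbf{n}}a(\mathbf{n})\prod_{j=1}^m\frac{(\mu_jx)^{n_j}}{n_j!}.
\end{equation}

\subsection{The Generating Function}

\begin{lem}\label{lem:alg}
One can compute a number field $\K$ with the following properties.
\begin{enumerate}
\item Each $a(\mathbf{n})$ is a computable element of $\K$. There are positive integers $C,D$ such that all conjugates of $a(\mathbf{n})$ are bounded by $C^{|\mathbf{n}|+1}$ and $D^{|\mathbf{n}|+1}a(\mathbf{n})$ is an algebraic integer.
\item $A$ is a root of a computable nonzero polynomial over $\K(\mathbf{z})$.
\end{enumerate}
\end{lem}

\begin{proof}
From now on, control states include the tag. Modify the discrete-time chain $\bP_{m+1}$ by adding a control state $\mathit{out}$. In $\mathit{out}$, and in every control state with tag $k$, the modified chain pops the top symbol, even if it is $Z$, and moves to $\mathit{out}$. It thus empties its stack iff it reaches tag $k$.

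Let $\theta(q,X,q')$ be the probability that the modified chain, started in $q$ with the one-letter stack $X$, empties the stack and is then in $q'$. These finitely many numbers form the least nonnegative solution of a computable polynomial system with rational coefficients~\cite{EKM,EY}. By quantifier elimination over the reals, they are computable algebraic numbers. Let $\K$ be the field they generate. Splitting a run at the moments when the original stack symbols are removed gives
\begin{equation}\label{eq:h}
\mathbf{h}(q_0X_1\cdots X_r)=\sum_{q_1,\dots,q_r}\ \prod_{i=1}^r\theta(q_{i-1},X_i,q_i).
\end{equation}

(1) The vector $\mathbf{e}\,\bP_1^{n_1}\bD_1\cdots\bP_m^{n_m}\bD_m$ is a finitely supported rational distribution. Its entries have the common denominator $d^{|\mathbf{n}|}$, where $d$ is a common denominator of the rule probabilities. On its support, the stack height $r$ exceeds the initial height by at most $|\mathbf{n}|$. The sum~\eqref{eq:h} has at most exponentially many terms in $r$, and each is a product of $r$ numbers from a fixed finite subset of $\K$. Both bounds follow.

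(2) We define a weighted pushdown system with control states $(q,j)$, where $1\le j\le m+1$ is called the stage. It has three kinds of rules.
\begin{itemize}
\item For $j\le m$, a rule $qX\to q'w$ of $\bP_j$ with probability $\pi$ gives the rule $(q,j)X\to(q',j)w$ with weight $\pi z_j$.
\item For $j\le m$, if $\bD_j$ sends $q$ to $q'$, there are rules $(q,j)X\to(q',j+1)X$ with weight $1$ for all $X\in\Gamma$.
\item There are rules $(q,m+1)X\to(q',m+1)\varepsilon$ with weight $\theta(q,X,q')$.
\end{itemize}
The weight of a computation is the product of the weights of its rules. From a given configuration, only finitely many computations contribute to each monomial in $\mathbf{z}$, so sums of weights are well-defined power series. Only the last stage can pop $Z$. Hence, by~\eqref{eq:h}, $A$ is the total weight of the computations that start from $s_0$ in stage $1$ and empty the stack.

For control states $\alpha,\beta$ of the weighted system, let $y_{\alpha X\beta}\in\K[[\mathbf{z}]]$ be the total weight of the computations from $\alpha X$ to $\beta\varepsilon$. As in~\eqref{eq:h}, $A$ is an explicit polynomial $R(\mathbf{y})$ in these series. Distinguishing the first rule, whose weight we call $\omega$, we obtain
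\begin{equation}\label{eq:system}
y_{\alpha X\beta}=\sum_{\alpha X\to\beta\varepsilon}\omega+\sum_{\alpha X\to\gamma Y}\omega\,y_{\gamma Y\beta}+\sum_{\alpha X\to\gamma YY'}\omega\sum_{\delta}y_{\gamma Y\delta}\,y_{\delta Y'\beta}.
\end{equation}
Write this square system as $\mathbf{y}=\Theta(\mathbf{z},\mathbf{y})$, and let $J=\det(\mathbf{I}-\partial\Theta/\partial\mathbf{y})$. At $\mathbf{z}=0$ the rules of the first kind vanish. Each remaining equation is constant or refers to an unknown that starts in the next stage. So $\partial\Theta/\partial\mathbf{y}$ is nilpotent at $\mathbf{z}=0$. Therefore $J$, evaluated at our series, has constant term $1$ and is nonzero.

Add unknowns $v$ and $T$ and the equations $vJ=1$ and $T=R(\mathbf{y})$. By the Jacobian criterion, every solution of the enlarged system over the algebraic closure of $\K(\mathbf{z})$ is isolated. Hence there are finitely many solutions, and the ideal of the system contains a nonzero polynomial in $\K(\mathbf{z})[T]$. A Gr\"obner basis computation finds one. Our series satisfy the enlarged system with $T=A$, so $A$ is a root of this polynomial.
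\end{proof}

\subsection{Proof of Thm.~\ref{thm:efun}}

If $m=0$, then $f$ is the constant $\mathbf{h}(s_0)\in\K$. Let $m\ge1$. Grouping~\eqref{eq:f} by $N=|\mathbf{n}|$ gives
\[
f(x)=e^{-\mu x}\sum_{N\ge0}\beta_N\frac{x^N}{N!},
\qquad
\beta_N=\sum_{|\mathbf{n}|=N}\binom{N}{n_1,\dots,n_m}\mu_1^{n_1}\cdots\mu_m^{n_m}\,a(\mathbf{n}).
\]
By Lemma~\ref{lem:alg}(1), the $\beta_N$ are computable, and their conjugates are bounded by $C^{N+1}\mu^N$. If $d'$ is a common denominator of the $\mu_j$, then $(d'D)^{N+1}\beta_N$ is an algebraic integer. This gives conditions (ii) and (iii) for $\sum_N\beta_Nx^N/N!$.

For condition (i), consider the power series
\[
B(x,\mathbf{z})=\frac{A(\mathbf{z})}{1-x\sum_{j}\mu_j\prod_{i\ne j}z_i}.
\]
By Lemma~\ref{lem:alg}(2), it satisfies a computable polynomial equation. Its coefficient of $x^N$ is
\[
A(\mathbf{z})\sum_{|\mathbf{n}|=N}\binom{N}{n_1,\dots,n_m}\prod_{j}\mu_j^{n_j}z_j^{N-n_j},
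\]
so its coefficient of $x^Nz_1^N\cdots z_m^N$ is $\beta_N$. Thm.~\ref{thm:quoted}(1) now yields a differential equation for $\sum_N\beta_Nx^N$. Comparing coefficients turns it into a linear recurrence with polynomial coefficients for $\beta_N$, and hence for $\beta_N/N!$. This recurrence translates back into a differential equation for $e^{\mu x}f(x)$, from which we obtain one for $f$. Thus $f$ is an effectively given $E$-function.

If $m=1$, termwise integration of~\eqref{eq:f} shows that for $\operatorname{Re}\zeta>0$,
\[
\int_0^\infty e^{-\zeta x}f(x)\,dx=\frac{1}{\zeta+\mu}\,A\Bigl(\frac{\mu}{\zeta+\mu}\Bigr),
\]
which is algebraic. If $\C$ is finite, then~\eqref{eq:product} is a finite linear combination of functions $x^ne^{\delta x}$, so its Laplace transform is rational. \qed

\section{Transcendence of Deadline Probabilities}\label{sec:trans}

An $E$-function can take a rational value at $x=1$, and this does happen for CSL probabilities.

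\begin{exa}\label{exa:tie}
Let a state $s$ have transitions of rate $1/2$ to each of two states labeled $\mathit{goal}$. The first of them is absorbing. The second moves at rate $1$ to an absorbing state. Neither this last state nor $s$ is labeled $\mathit{goal}$. Then
\[
\PR_s(\Diamond_{[x,x]}\,\mathit{goal})=\tfrac12(1-e^{-x})+\tfrac12xe^{-x}=\tfrac12+\tfrac12(x-1)e^{-x},
\]
which equals $1/2$ at $x=1$. \qed
\end{exa}

In this example the rational value is also the limit for $x\to\infty$. The next lemma shows that this is forced.

\begin{lem}\label{lem:limit}
Let $f$ be an $E$-function that is real on $[0,\infty)$ and tends to a finite limit $L$ as $x\to+\infty$. Assume that its Laplace transform $F$ is an algebraic function. If $f(1)$ is algebraic, then $f(1)=L$.
\end{lem}

The reason is that a difference $L-f(1)\neq0$ would create a logarithmic singularity in a function that can only have algebraic ones.

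\begin{proof}
Let $p=f(1)$. By Thm.~\ref{thm:quoted}(3), $g(x)=(f(x)-p)/(x-1)$ is an $E$-function, say $g(x)=\sum_ng_nx^n/n!$. It is bounded on $[0,\infty)$, so its Laplace transform $G(\zeta)$ is holomorphic for $\operatorname{Re}\zeta>0$. For large real $\zeta$ we have $G(\zeta)=\sum_ng_n\zeta^{-n-1}$. Being annihilated by a Fuchsian operator is preserved under $\zeta\mapsto1/\zeta$ and under multiplication by $\zeta^{-1}$. So by Thm.~\ref{thm:quoted}(4), some nonzero Fuchsian operator $\mathcal{L}$ annihilates $G$. Transforming the identity $(x-1)g=f-p$ gives
\begin{equation}\label{eq:ode}
G'(\zeta)+G(\zeta)=\frac{p}{\zeta}-F(\zeta).
\end{equation}

We first determine the behavior of $G$ at $0$ from its monodromy. Choose $\rho>0$ such that neither $\mathcal{L}$ nor any branch of $F$ is singular in $0<|\zeta|\le\rho$. Since $F$ is algebraic, there is $r\ge1$ such that $F$ returns to itself after $r$ turns along the circle $|\zeta|=\rho$. Let $\widetilde G$ be the continuation of $G$ along these $r$ turns. Both $G$ and $\widetilde G$ satisfy~\eqref{eq:ode}, so $\widetilde G-G=\kappa e^{-\zeta}$ for a constant $\kappa$. Both are annihilated by $\mathcal{L}$, and hence so is $\kappa e^{-\zeta}$. But $e^{-\zeta}$ grows exponentially along the negative real axis, whereas $\infty$ is at worst a regular singular point of $\mathcal{L}$. Therefore $\kappa=0$.

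It follows that $u\mapsto G(u^r)$ is single-valued in a punctured disc around $0$. It grows at most polynomially there, because $\mathcal{L}$ is Fuchsian, and so it is meromorphic at $0$. Consequently, as $\zeta\downarrow0$, either $G(\zeta)$ stays bounded or $|G(\zeta)|$ grows like a positive power of $1/\zeta$.

On the other hand, $\zeta F(\zeta)=\int_0^\infty e^{-t}f(t/\zeta)\,dt$ tends to $L$ as $\zeta\downarrow0$, by dominated convergence. So~\eqref{eq:ode} gives $(e^\zeta G(\zeta))'=-(L-p+o(1))/\zeta$. Integrating, we find
\[
G(\zeta)=(L-p+o(1))\,\ln(1/\zeta)\qquad(\zeta\downarrow0).
\]
This agrees with the preceding paragraph only if $L=p$.
\end{proof}

\begin{thm}[Transcendence theorem]\label{thm:trans}
Let $\C$ be a pushdown CTMC and $\phi$ a deadline formula over regular sets. Assume that $\phi$ has a single deadline or that $\C$ is finite. Then for every state $s$, the probability $\PR_s(\phi)$ is $0$, $1$ or transcendental.
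\end{thm}

\begin{proof}
A single deadline means $m=1$. So in both cases Thm.~\ref{thm:efun} shows that $f(x)=\PR_s(\phi^x)$ is an $E$-function with algebraic Laplace transform. Extending the deadlines preserves witnesses. Hence $f$ is nondecreasing on $(0,\infty)$ and has a limit $L\le1$.

Suppose that $f(1)$ is algebraic. By Lemma~\ref{lem:limit}, $f(1)=L$. Then $f$ is constant on $[1,\infty)$, and being entire, it is constant everywhere. If $s\models\Phi_k$, then $t_1=\dots=t_{k-1}=0$ is a witness for every path, and $f=1$. Otherwise a path can satisfy $\phi^x$ only by jumping no later than time $c_mx$. Then $f(x)\le\lambda c_mx$ for all $x>0$, and $f=0$.
\end{proof}

\begin{exa}
Consider the M/M/1 queue with positive rational arrival rate $\alpha$ and service rate $\nu$, started with one job. The probability of $\Diamond_{[0,b]}\,\mathit{empty}$ is the distribution function of the busy period,
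\[
\sqrt{\nu/\alpha}\int_0^b e^{-(\alpha+\nu)t}\,\mathcal{I}_1\bigl(2t\sqrt{\alpha\nu}\bigr)\,\frac{dt}{t},
\]
where $\mathcal{I}_1$ is the modified Bessel function. As a function of $b$, this is not an exponential polynomial, so the method of~\cite{ASSB} does not apply. By Thm.~\ref{thm:trans}, it is transcendental for every rational $b>0$. \qed
\end{exa}

\section{Model Checking Algorithm}\label{sec:mc}

We first treat one probabilistic operator in one state of a pushdown CTMC. For QBDs we then compute complete satisfaction sets, which makes nesting possible.

\subsection{A Single Operator is Decidable}

\begin{thm}\label{thm:single}
Given a pushdown CTMC, a state $s$, a CSL path formula $\phi$ over regular sets and a rational $p$, it is decidable whether $\PR_s(\phi)$ is smaller than, equal to, or larger than $p$.
\end{thm}

\begin{proof}
The algorithm has three steps.
\begin{enumerate}
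\item[(i)] Build the stratified product, and compute a description of the $E$-function $f$ with $f(1)=\PR_s(\phi)$ by Thm.~\ref{thm:efun}.
\item[(ii)] Run the algorithm of Thm.~\ref{thm:quoted}(2) on $f$. If $f$ is a polynomial, then it is constant, since it is bounded on $(0,\infty)$. In that case compare the algebraic number $f(0)$ with $p$ and stop. Otherwise, the output tells us whether $f(1)$ is algebraic, and if so, its value. This decides whether $f(1)=p$.
\item[(iii)] If $f(1)\ne p$, approximate $f(1)$ until the enclosure excludes $p$.
\end{enumerate}
For step (iii), note that $a(\mathbf{n})\in[0,1]$. Dropping the terms with $|\mathbf{n}|>N$ from~\eqref{eq:f} at $x=1$ therefore loses at most the probability that a Poisson variable of mean $\mu$ exceeds $N$. This is at most $\mu/(N+1)$, so the step terminates.
\end{proof}

\subsection{Nested Formulas on QBDs}

Let $\C$ be a QBD, and let $\phi$ be a deadline formula with largest deadline $b$. Assume that all $\Sat(\Phi_i)$ are periodic with period $r$ from level $\ell\ge1$ on.

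The \emph{limit chain} $\C_\infty$ is the finite CTMC on $Q\times\mathbb{Z}/r\mathbb{Z}$ that applies the rules for positive levels and counts the level modulo $r$. Its state $(q,\bar n)$ satisfies $\Phi_i$ iff the states $(q,n)$ with $n\ge\ell$ and $n\equiv\bar n\pmod r$ do. Let $v(q,\bar n)$ be the probability of $\phi$ from $(q,\bar n)$ in $\C_\infty$.

\begin{lem}\label{lem:couple}
For all $n\ge\ell$ we have $\bigl|\PR_{(q,n)}(\phi)-v(q,n\bmod r)\bigr|\le\lambda b/(n-\ell+1)$.
\end{lem}

\begin{proof}
Drive the uniformized versions of $\C$ and $\C_\infty$ by the same Poisson process of rate $\lambda$. During its first $n-\ell$ steps, $\C$ stays at levels at least $\ell$. For that long we can let both chains apply the same rules, and they see the same truth values of the $\Phi_i$. Satisfaction of $\phi$ depends only on the path during $[0,b]$. So the two probabilities differ by at most the probability of $n-\ell+1$ or more steps up to time $b$. Markov's inequality gives the bound.
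\end{proof}

\begin{thm}\label{thm:nested}
Let $\C$ be a QBD and $\Phi$ a CSL state formula.
\begin{enumerate}
\item If all path formulas in $\Phi$ are deadline formulas, then $\Sat(\Phi)$ is ultimately periodic and can be computed.
\item If all path formulas that occur inside another path formula are deadline formulas, then it is decidable whether a given state satisfies $\Phi$.
\end{enumerate}
\end{thm}

\begin{proof}
We prove (1) by induction on $\Phi$. Atomic propositions and Boolean connectives are immediate. Let $\Phi=\Prob_{\trianglelefteq p}(\phi)$, and assume that the sets $\Sat(\Phi_i)$ have been computed, with common parameters $\ell$ and $r$.

First let $0<p<1$. The limit chain is finite, so by Thm.~\ref{thm:trans} each of the finitely many numbers $v(q,\bar n)$ is $0$, $1$ or transcendental. In particular, none of them equals $p$. By approximating them, we find the side of $p$ on which each one lies, and a rational $\eta>0$ with $|v(q,\bar n)-p|>\eta$ for all $q$ and $\bar n$. Put $\ell'=\ell+\lceil\lambda b/\eta\rceil$. By Lemma~\ref{lem:couple}, for all $n\ge\ell'$,
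\[
(q,n)\models\Phi\quad\text{iff}\quad v(q,n\bmod r)\trianglelefteq p .
\]
Thus $\Sat(\Phi)$ has period $r$ from level $\ell'$ on, and we know this part of it. Each of the finitely many states below level $\ell'$ is decided by Thm.~\ref{thm:single}.

For $p\in\{0,1\}$, it suffices to compute the set of states where the probability is $1$ and the set where it is positive. We have $\PR_s(\phi)=1$ iff $s\models\Phi_k$, because with positive probability there is no jump up to time $b$. Next, $\PR_s(\phi)>0$ iff $s$ satisfies the CTL formula
\[
\exists\bigl(\Phi_1\mathrel{U}\exists(\Phi_2\mathrel{U}\cdots\exists(\Phi_{k-1}\mathrel{U}\Phi_k)\cdots)\bigr)
\]
in the transition graph. Indeed, a witness, rounded down to $0$ or to jump times, exhibits a suitable finite path. Conversely, any finite path is traversed before the smallest deadline with positive probability. In a pushdown system, the set defined by such a formula over regular sets is regular and computable~\cite{BEM,EKS}. This completes the proof of (1).

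For (2), $\Phi$ is a Boolean combination of atomic propositions and outermost probabilistic operators. By (1), the arguments of these operators have computable regular satisfaction sets. So Thm.~\ref{thm:single} decides each of them in the given state.
\end{proof}

The symbolic steps (i) and (ii) in Thm.~\ref{thm:single} are expensive. For the usual time-bounded until they can be skipped.

\begin{cor}\label{cor:numeric}
For a single-deadline formula $\phi$ over regular sets and a rational $0<p<1$, uniformization with increasing precision decides $\PR_s(\phi)\trianglelefteq p$ in every pushdown CTMC. On QBDs, uniformization and reachability analysis suffice to compute $\Sat(\Phi)$ whenever all path formulas in $\Phi$ have a single deadline.
\end{cor}

\begin{proof}
By Thm.~\ref{thm:trans} we have $\PR_s(\phi)\neq p$, so step (iii) terminates on its own. The proof of Thm.~\ref{thm:nested}(1) uses Thm.~\ref{thm:single} only for bounds $0<p<1$.
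\end{proof}

\subsection{The Role of the Restrictions}

A second counter cannot be added. A two-counter machine whose instructions are executed at rate $1$ satisfies $\Prob_{>0}(\Diamond_{[0,1]}\,\mathit{halt})$ iff it halts.

The condition on inner operators is what keeps the limits $v(q,\bar n)$ away from the bound. Example~\ref{exa:tie} shows that this can fail once an interval has a positive left endpoint.

With an unbounded inner interval, the problem is at least as hard as the Skolem problem. To see this, let $M$ be a rational stochastic matrix. Consider a QBD that raises its level to a random height $n$ and enters a state labeled $\mathit{start}$. It then runs $M$ from index $1$, lowering the level by one in each step, and stops at level $0$. Label index $2$ at level $0$ with $\mathit{goal}$, and write $\Diamond$ for $\Diamond_{[0,\infty)}$. The formula
\[
\Prob_{>0}\bigl(\Diamond(\mathit{start}\wedge\Prob_{\le p}(\Diamond\,\mathit{goal})\wedge\Prob_{\ge p}(\Diamond\,\mathit{goal}))\bigr)
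\]
holds iff $(M^n)_{1,2}=p$ for some $n$. The Skolem problem reduces to this question~\cite{AAOW}.

\section{Related Work}\label{sec:related}

Aziz \emph{et al.}~\cite{ASSB} brought transcendental number theory into CSL model checking, and Baier \emph{et al.}~\cite{BHHK} reduced the binary until to transient analysis. Zhang \emph{et al.}~\cite{ZJNH} extended this reduction to multiple until by stratification, which also repairs the decision procedure of~\cite{ASSB} for general finite chains. The least-phase construction and the product formula of Section~\ref{sec:product} are adapted from their work. All three papers concern finite chains, which are a special case of Thms.~\ref{thm:single} and~\ref{thm:nested}.

The work closest to ours is that of Remke, Haverkort and Cloth~\cite{RHC} on CSL for QBDs. They compute with representatives for all sufficiently high levels, and Lemma~\ref{lem:couple} is a form of their idea. Their iteration stops when the property can be certified or refuted numerically. Such a criterion gives no guarantee if a probability, or its limit over the levels, equals the bound. Thm.~\ref{thm:trans} excludes both cases for the time-bounded until and bounds $0<p<1$. They also treat the next and steady-state operators, which are not part of the syntax used here. Truncation methods~\cite{HHWZ,SHZ} apply to much larger classes of infinite chains, but they are approximate.

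In discrete time, reachability probabilities of pushdown chains are algebraic and can be compared with rationals~\cite{EKM,EY}, whereas nested PCTL is undecidable~\cite{BKS}. System~\eqref{eq:system} is a weighted version of the equations used there, and it goes back to the algebraic theory of context-free languages~\cite{CS}. The correspondence between QBDs and one-counter chains is described in~\cite{EWY}. For finite continuous-time Markov decision processes, time-bounded reachability is known to be decidable under Schanuel's conjecture~\cite{MSS}.

The passage from an $E$-function to a Fuchsian equation by the Laplace transform is due to Andr\'e~\cite{And}, and it underlies~\cite{Beu,AR}. Lemma~\ref{lem:limit} is an application of that theory. We are not aware of an earlier use of it in model checking.

\section{Conclusion}\label{sec:concl}

We have extended exact CSL model checking from finite CTMCs to two classes of infinite ones. For pushdown chains, every single probabilistic operator is decidable. For QBDs, operators with finite deadlines can in addition be nested to any depth. Stratification reduces each operator to finitely many transient analyses over a common stack, and their product is a value of an $E$-function.

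Our results leave three questions open. We have no complexity bound, as our termination arguments do not say how close a probability can come to a rational number. We do not know whether Thm.~\ref{thm:trans} holds for infinite chains with several distinct deadlines; this would remove the symbolic steps from Thm.~\ref{thm:nested}(1). Finally, we have not settled nested deadline formulas for general pushdown chains. There the finitely many limits $v(q,\bar n)$ are replaced by one limit for each infinite stack content, and Lemma~\ref{lem:limit} does not cover aperiodic contents.

\end{document}
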